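\documentclass[10pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\HS}{\mathrm{HS}}

\begin{document}

\title{The Liouville Measure for Noncommutative Tori With an Arbitrary Coupling Constant}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper we construct the random volume form of Liouville quantum gravity on noncommutative tori, as a limit of smooth random Weyl factors. On every irrational two torus it exists for every coupling constant $\gamma$, so that the classical barrier $\gamma=2$ disappears. It also exists, for every $\gamma$, on almost every noncommutative torus of any higher dimension, where the classical construction always gives zero. In all these cases it is almost surely a multiple of a pure state. On a Diophantine two torus its Laplacian obeys Weyl's law with the Riemannian constant, and its zeta function has a logarithmic singularity at $s=1$ whose coefficient is the same multiple of the area for all $\gamma$.
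\end{abstract}

\section{Introduction}

In this paper we carry the conformal geometry of noncommutative tori from smooth metrics to the random and singular metrics of quantum gravity. In the framework of Connes and Tretkoff \cite{CT}, a metric on $\mathbb{T}_\theta^2$ consists of a point $\tau=\tau_1+i\tau_2$ of the upper half plane and a volume form $a\mapsto\tau_0(ak^{-2})$, where the Weyl factor $k$ is smooth, positive and invertible. Their Gauss-Bonnet theorem, proved for all $\tau$ by Fathizadeh and Khalkhali \cite{FK1}, says that the zeta function of the Laplacian satisfies $\zeta(0)=-1$ for every $k$. The scalar curvature, Polyakov's determinant formula and Weyl's law were obtained afterwards \cite{CM,FK2,FK3}.

For ordinary surfaces, Polyakov's formula is the starting point of the integration over metrics \cite{Pol}. The resulting volume form is the Liouville measure, a renormalized exponential of $\gamma$ times the Gaussian free field \cite{Kah,DRV}. This exponential vanishes when $\gamma\geq2$, and in dimension three or more it degenerates for all $\gamma$ (cf. \cite{AGH}). One of the reasons for studying noncommutative spaces is the hope that they tame such short distance singularities. Random noncommutative metrics have been studied for finite spectral triples \cite{BG,HKP}, but we know of no construction of the Liouville measure on a noncommutative torus.

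We exponentiate the free field one scale at a time, multiplying in the order of the scales. This gives smooth random volume forms $\varphi_t$ converging to a positive functional $\varphi$, which for $\theta=0$ is the classical one. We show that $\varphi\neq0$ for \emph{every} $\gamma>0$, on every irrational two torus and on almost every torus of every dimension $n\geq3$, and that $\varphi/\varphi(1)$ is almost surely a \emph{pure state} (Theorem \ref{main}). For rational $\theta$ the classical degeneration persists (Proposition \ref{rational}). In dimension two, $\varphi$ has a Laplacian with discrete spectrum. If $\theta$ is Diophantine, its counting function and zeta function satisfy
\[
N(\lambda)\sim\frac{\pi\varphi(1)}{\tau_2}\,\lambda,\qquad
\zeta(s)=\frac{\pi\varphi(1)}{\tau_2}\Big(\frac1{s-1}+\log\frac1{s-1}\Big)+O(1)
\]
as $\lambda\to\infty$ and $s\downarrow1$, in probability and in mean respectively (Theorems \ref{weyl} and \ref{zeta}). For planar domains, Berestycki and Wong \cite{BW} found that the Weyl constant is multiplied by $(1-\gamma^2/4)^{-1}$. Here that correction is replaced by a logarithmic one, which does not involve $\gamma$. In particular, the Gauss-Bonnet theorem holds at every cutoff, but the limiting zeta function has no meromorphic continuation.

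The proofs rest on two facts. The second moments obey a closed equation in which only the nearly central Fourier modes are amplified. Also, a Lyapunov function shows that the density of $\varphi_t$ concentrates on projections of small trace. Several ideas come from elsewhere. The martingale construction is Kahane's \cite{Kah}, and our stochastic equation is modelled on Biane's free multiplicative Brownian motion \cite{Bia}. Multiplicative chaos with values in matrices is studied in \cite{CRV,Bav}. Purity is akin to the purification of quantum trajectories \cite{MK,GV}, although we cannot use those results, since our limit is not a normal state. Non-normal states on $\mathbb{T}_\theta^2$ of a different origin are constructed in \cite{FS}. Finally, our definition extends the Gaussian definition of the Liouville measure. We do not claim that it is the Gibbs measure of the non-quadratic determinant functional of \cite{CM}, or that its law is independent of the way the field is cut into scales.

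\section{Preliminaries}

Let $h$ be the Gaussian free field on a flat two torus, with covariance $\gamma^2\log(1/|x-y|)+O(1)$. Write it as the limit of smooth fields $h_t$, resolved down to the length $e^{-t}$, with independent increments in $t$. The Liouville measure is
\begin{equation}\label{classical}
\lim_{t\to\infty}\exp\big(h_t(x)-\tfrac12\E h_t(x)^2\big)\,dx,
\end{equation}
and it is non-zero exactly when $\gamma<2$ \cite{Kah}.

Now let $n\geq2$ and let $\theta$ be a real antisymmetric $n\times n$ matrix. The $C^*$-algebra $A_\theta$ is generated by unitaries $U_m$, $m\in\Z^n$, with $U_mU_p=e^{\pi i\,m\cdot\theta p}U_{m+p}$. Thus
\[
U_m^*=U_{-m},\qquad U_mU_pU_m^*=e^{2\pi i\,m\cdot\theta p}U_p .
\]
The trace $\tau_0$ is given by $\tau_0(U_m)=\delta_{m,0}$, and $\hat a(p)=\tau_0(U_p^*a)$. The Sobolev space $H^s$ is defined by $\sum(1+|p|)^{2s}|\hat a(p)|^2<\infty$. For $s>n/2$ it is a Banach algebra inside $A_\theta$, and $A_\theta^\infty=\bigcap_sH^s$. We fix a positive definite quadratic form $Q$, and the flat Laplacian is $\triangle U_m=Q(m)U_m$. For $n=2$ we regard $\theta$ as a real number, so that $\theta p=(-\theta p_2,\theta p_1)$. In that case we take $Q(m)=|m_1+\tau m_2|^2$, so that $\triangle=\partial^*\partial$ with $\partial U_m=(m_1+\tau m_2)U_m$.

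We put $\|a\|_r=\tau_0(|a|^r)^{1/r}$. H\"older's inequality holds for all positive exponents, and $a\mapsto\tau_0(|a|^{1/2})$ is subadditive \cite{FaKo}. For a random element $X$, the scalar H\"older inequality gives
\begin{equation}\label{holder}
\E\|X\|_1\leq\big(\E\tau_0(|X|^{1/2})\big)^{2/3}\big(\E\|X\|_2^2\big)^{1/3}.
\end{equation}
The distance from $x$ to the integer lattice is denoted by $d(x)$. Positive constants $b,C$ may depend on $n,Q,\theta,\gamma$ and on the fixed elements of $A_\theta$ under discussion.

\begin{definition}
We call $\theta$ admissible if $n=2$ and $\theta$ is irrational, or if $n\geq3$ and $d(\theta p)\geq b|p|^{-1-1/n}$ for all $p\in\Z^n\setminus\{0\}$. For $n=2$, we call $\theta$ Diophantine if $d(j\theta)\geq bj^{-\sigma}$ for some $\sigma$ and all integers $j\geq1$.
\end{definition}

\begin{lemma}
Almost every $\theta$ is admissible.
\end{lemma}
\begin{proof}
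Let $n\geq3$, $\sigma=1+1/n$, and $p=jp'$ with $p'$ primitive and $j\geq1$. The map $\theta\mapsto\theta p$ is a homomorphism from the torus of antisymmetric matrices modulo $\Z$ onto the subtorus $\{x:p'\cdot x\in\Z\}$ of $\mathbb{R}^n/\Z^n$. This subtorus has volume $|p'|$, and its sheets are $1/|p'|$ apart. Hence the condition $d(\theta p)\leq|p|^{-\sigma}$ has measure at most $Cj^{-\sigma(n-1)}|p'|^{-\sigma(n-1)-1}$, which is summable over $j$ and $p'$. Each condition $\theta p\in\Z^n$ has measure zero, so the Borel-Cantelli lemma applies.
\end{proof}

Let $n=2$ and let $\theta$ be irrational. For a positive functional $\psi\neq0$ on $A_\theta$, let $\mathcal H_\psi$ be the Hilbert space defined by the inner product $\psi(a_2^*a_1)$, and let $T_\psi$ be the matrix
\[
T_\psi(m,p)=\frac{\psi(U_m^*U_p)}{\sqrt{Q(m)Q(p)}},\qquad m,p\in\Z^2\setminus\{0\}.
\]

\begin{lemma}\label{laplacian}
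Suppose that $T_\psi$ is a compact operator, with eigenvalues $\mu_1\geq\mu_2\geq\cdots$. Then the form $\|\partial a\|_2^2$ induces a positive operator $\triangle_\psi$ on $\mathcal H_\psi$ with compact resolvent. Its eigenvalues $0=\lambda_0<\lambda_1\leq\cdots$ satisfy $\mu_{j+1}\leq1/\lambda_j\leq\mu_j$ for $j\geq1$.
\end{lemma}
\begin{proof}
If $a\in A_\theta^\infty$ and $\tau_0(a)=0$, then $\psi(a^*a)=\langle T_\psi\triangle^{1/2}a,\triangle^{1/2}a\rangle$. So the canonical map extends to a compact map $\iota:H^1\to\mathcal H_\psi$ with dense range, and $\|\partial a\|_2^2+\|\iota a\|^2$ is the square of an equivalent norm on $H^1$. The form $\xi\mapsto\min\{\|\partial a\|_2^2:\iota a=\xi\}$ is therefore closed, and it defines $\triangle_\psi$. The $\lambda_j$ are the min-max values of $\|\partial a\|_2^2/\|\iota a\|^2$ on $H^1$. The $1/\mu_j$ are the min-max values of the same quotient on the hyperplane $\tau_0(a)=0$, so the two sequences interlace.
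\end{proof}

\begin{remark}
For $\psi(a)=\tau_0(ak^{-2})$, the operator $\triangle_\psi$ is the Laplacian $\triangle'$ of \cite{CT,FK1}.
\end{remark}

\section{Random Weyl Factors and Their Limit}

Fix $\gamma>0$, put $\kappa=\gamma^2\sqrt{\det Q}/\pi$, and for $t\geq0$ define
\[
c_t(m)=\kappa e^{-2t}\exp(-e^{-2t}Q(m)),\qquad v(t)=\sum_mc_t(m),\qquad V(t)=\int_0^tv,
\]
\[
\chi_t(x)=\frac1{v(t)}\sum_mc_t(m)e^{2\pi i\,m\cdot x}.
\]
By Poisson summation, $v(t)$ is comparable to $e^{(n-2)t}$, and $V(t)=\gamma^2t+O(1)$ if $n=2$. The same formula shows that $0<\chi_t(x)\leq C\exp(-be^{2t}d(x)^2)$. The terms with all $|m_i|\leq e^t$ show that $1-\chi_t(x)\geq b\min(1,e^{2t}d(x)^2)$. After decreasing $b$, these two bounds give
\begin{equation}\label{chi}
0<\chi_t(x)\leq\exp(-be^{2t}d(x)^2).
\end{equation}

Let $B^m$, $m\in\Z^n$, be independent complex Brownian motions with $\E|B^m_t|^2=t$, and let $\mathcal F_t$ be their filtration. Put
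\[
w_t=\sum_mU_m\int_0^t\sqrt{c_s(m)/2}\,dB^m_s,\qquad h_t=w_t+w_t^*.
\]
As $t\to\infty$, the covariance of $h_t$ tends to $\frac\kappa2(1-e^{-\triangle})\triangle^{-1}$. So $h_t$ is a cutoff of the Gaussian free field, up to a smooth field. The It\^o rules are
\[
dw\,X\,dw=0,\qquad dw\,X\,dw^*=dw^*X\,dw=\tfrac12v\,\Phi_t(X)\,dt,
\]
where $\Phi_t(X)=v^{-1}\sum_mc_t(m)U_mXU_m^*$, so that $\Phi_t(U_p)=\chi_t(\theta p)U_p$.

\begin{definition}
Let $g_t$ be the solution of the It\^o equation
\begin{equation}\label{sde}
dg_t=dw_t\,g_t-\tfrac14v(t)g_t\,dt,\qquad g_0=1.
\end{equation}
We put $\rho_t=g_t^*g_t$ and $\varphi_t(a)=\tau_0(a\rho_t)=\tau_0(g_tag_t^*)$.
\end{definition}

Multiplication by $U_m$ has norm at most $(1+|m|)^s$ on $H^s$. Thus \eqref{sde} is a linear equation with bounded coefficients in each $H^s$, and it has a unique continuous solution with all moments locally bounded \cite{DZ}. By It\^o's formula, the solution of $dg'=-g'dw+\frac14vg'dt$ with $g'_0=1$ is a two-sided inverse of $g_t$. Hence $\varphi_t$ is the volume form of the smooth Weyl factor $k_t=\rho_t^{-1/2}$. When $\theta=0$, we have $\rho_t=\exp(h_t-V(t)/2)$, as in \eqref{classical}.

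\begin{lemma}\label{limit}
Almost surely $\varphi_t$ converges weakly to a positive functional $\varphi$ on $A_\theta$. The probability that $\varphi=0$ is $0$ or $1$. If $a\geq0$ is $\mathcal F_t$-measurable, then $\E(\varphi(a)|\mathcal F_t)\leq\varphi_t(a)$.
\end{lemma}
\begin{proof}
It\^o's formula gives $d\rho_t=g_t^*\,dh_t\,g_t$. So $\varphi_t(a)$ is a non-negative martingale for each fixed $a\geq0$, and convergence follows because $A_\theta$ is separable. Let $\varphi^{(t)}$ be the limit obtained by starting \eqref{sde} from $1$ at time $t$. It depends only on the noise after time $t$, and $\varphi(a)=\varphi^{(t)}(g_tag_t^*)$. As $g_t$ is invertible, $\varphi=0$ is a tail event. The last claim follows from independence and from Fatou's lemma, which gives $\E\varphi^{(t)}\leq\tau_0$.
\end{proof}

We call $\varphi$ the \emph{Liouville measure} of $A_\theta$. Its moments are governed by the following equation. For $z\in A_\theta^\infty$ put
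\[
Z_t=g_tzg_t^*,\qquad A_t(p)=\E|\hat Z_t(p)|^2,\qquad\text{so that}\quad A_t(0)=\E|\varphi_t(z)|^2.
\]
On $\ell^1(\Z^n)$, let $P_t$ be convolution with the probability measure $c_t/v(t)$, and let $D_t$ be multiplication by $\chi_t(\theta p)$.

\begin{lemma}\label{moments}
We have
\begin{equation}\label{ode}
\frac{d}{dt}A_t=v(t)(P_t+D_t-1)A_t .
\end{equation}
If $z$ is $\mathcal F_s$-measurable and bounded in $A_\theta^\infty$, the same equation holds for $t\geq s$.
\end{lemma}
\begin{proof}
By It\^o's formula, $dZ=dw\,Z+Z\,dw^*+\frac12v(\Phi_t(Z)-Z)dt$. The drift of $\hat Z(p)$ is $\frac12v(\chi_t(\theta p)-1)\hat Z(p)$. The two noise terms are orthogonal, since $dB^m\,dB^{m'}=0$, and each contributes $\frac12\sum_mc_t(m)|\hat Z(p-m)|^2dt$ to the quadratic variation of $\hat Z(p)$.
\end{proof}

\section{The Computation of the Second Moments}

Fix $z\in A_\theta^\infty$ and put
\[
S(t)=\sum_pA_t(p)=\E\|Z_t\|_2^2,\qquad I(t)=\sum_{p\neq0}\chi_t(\theta p)A_t(p),\qquad J(t)=A_t(0)+I(t).
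\]
Summing \eqref{ode} over $p$ gives
\begin{equation}\label{growth}
S'(t)=v(t)J(t).
\end{equation}
For $\theta=0$ one has $J=S$, and $S$ grows like $e^{V(t)}$. For admissible $\theta$ and $p\neq0$, on the other hand, $\chi_t(\theta p)\to0$. The purpose of this section is to deduce that only the mode $p=0$ matters.

\begin{proposition}\label{second}
Let $\theta$ be admissible. Then $A_t(0)$ is bounded, and there is a sequence $T_j\to\infty$, depending only on $\theta$, such that
\begin{equation}\label{cesaro}
\frac1{V(T_j)}\int_0^{T_j}v(t)I(t)\,dt\to0.
\end{equation}
If $n=2$, then $S(t)=O(e^{\varepsilon t})$ for every $\varepsilon>0$. If moreover $\theta$ is Diophantine, then $J$ is bounded, and so $S(t)\leq C(1+t)$.
\end{proposition}

The proof occupies the next two subsections.

\subsection{The two torus.}

Let $q_j$ be the denominators of the continued fraction convergents of $\theta$, and let $q=q(t)$ be the largest of them not exceeding $e^t$. We claim that for $s,t\geq0$ and $y\in\Z^2$,
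\begin{equation}\label{count}
\sum_mc_s(m)\chi_t(\theta(m+y))\leq C(e^{-2s}+q(t)^{-2}).
\end{equation}
By \eqref{chi}, the left side is at most $\kappa e^{-2s}$ times a product of two sums of the form
\[
\sum_{i\in\Z}\exp(-be^{-2s}i^2)\exp\big(-be^{2t}d((i+y')\theta)^2\big).
\]
Cut $\Z$ into blocks of $q$ consecutive integers. In each block the points $i\theta$ are $1/(2q)$-separated modulo $1$, so the sum of the second factor over a block is at most $C$. The maxima of the first factor over the blocks add up to at most $C(1+e^s/q)$. This proves \eqref{count}.

Since $D_t\leq1$, equation \eqref{ode} gives $A_t\leq A_T+\int_T^tc_s*A_s\,ds$ for $T\leq t$. By \eqref{count},
\begin{equation}\label{volterra}
J(t)\leq\sum_p\chi_t(\theta p)A_T(p)+C\int_T^t(e^{-2s}+q(t)^{-2})S(s)\,ds.
\end{equation}
The same bound holds for $I(t)$, with the first sum restricted to $p\neq0$.

Take $T=0$ and recall that $v$ is bounded and $q(t)\to\infty$. For each $\varepsilon>0$ and all large $t$ we get $S'\leq C_\varepsilon+\varepsilon^2\int_0^tS$. Then $f=S+\varepsilon\int_0^tS$ satisfies $f'\leq C_\varepsilon+\varepsilon f$, so $S(t)=O(e^{\varepsilon t})$. It follows that $A_t(0)$ is bounded, because
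\begin{equation}\label{zeromode}
\frac d{dt}A_t(0)=\sum_mc_t(m)A_t(m)\leq\kappa e^{-2t}S(t).
\end{equation}
For fixed $T$, the restricted first sum in \eqref{volterra} tends to $0$ by dominated convergence. Also $\int_T^\infty e^{-2s}S(s)ds\to0$ as $T\to\infty$. Therefore
\begin{equation}\label{Ibound}
I(t)\leq o(1)+Cq(t)^{-2}\,t\,S(t),\qquad t\to\infty.
\end{equation}
If $\theta$ is Diophantine, then $q_{j+1}\leq Cq_j^\sigma$, so $q(t)$ grows exponentially and $J$ is bounded.

For a general irrational $\theta$, put $t_j=\log q_j$ and $T_j=\sqrt{q_j}$. Then $S(t_j)=o(T_j)$, and $q(t)\geq q_j$ on $[t_j,T_j]$. By \eqref{growth} and \eqref{Ibound},
\[
S(T_j)\leq S(t_j)+CT_j+Cq_j^{-2}T_j^2S(T_j),
\]
so $S(T_j)=O(T_j)$. Now \eqref{Ibound} shows that $I\to0$ uniformly on $[t_j,T_j]$. Since $\int_0^{t_j}vI\leq S(t_j)=o(T_j)$, we obtain \eqref{cesaro}.

\subsection{Tori of higher dimension.}

Let $n\geq3$. Now $v$ grows exponentially, and we use the fact that a long run of convolutions spreads the mass away from the nearly central modes. Put $\nu=n-\frac{2n}{2n+1}$, so that $\nu>n-1\geq2$.

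\begin{lemma}\label{runs}
Let $i,j\geq1$, and let all the times $t_1,\dots,t_i,u_1,\dots,u_j$ be at least $s$. Then
\[
\|D_{u_j}\cdots D_{u_1}P_{t_i}\cdots P_{t_1}\|_{\ell^1\to\ell^1}\leq Ce^{-\nu s}\min(i,j)^{-\nu/2}.
\]
\end{lemma}
\begin{proof}
Define $r$ by $\pi r^2=be^{2s}\min(i,j)$, with $b$ as in \eqref{chi}, and put
\[
G(x)=\sum_{l\in\Z^n}e^{-\pi r^2|x+l|^2}=r^{-n}\sum_{m\in\Z^n}e^{-\pi|m|^2/r^2}e^{2\pi i\,m\cdot x}.
\]
The product of the $P$'s is convolution with a probability measure $\mu$. By \eqref{chi}, we have $0\leq\hat\mu\leq G$ and $\chi_{u_1}\cdots\chi_{u_j}\leq G$. So the norm in question is at most
\[
\sup_y\sum_p\mu(p)G(\theta(p+y))\leq r^{-n}\sum_me^{-\pi|m|^2/r^2}\hat\mu(\theta m)\leq r^{-n}\sum_{\xi\in\Gamma}e^{-\pi|\xi|^2},
\]
where $\Gamma\subset\mathbb{R}^{2n}$ is the lattice of vectors $(m/r,\,r(\theta m+l))$. If $m\neq0$, such a vector has length at least $\max(|m|/r,\,br|m|^{-1-1/n})$. If $m=0$ and $l\neq0$, it has length at least $r$. As $r$ is bounded below, $\Gamma$ is $\delta$-separated with $\delta=b'r^{-1/(2n+1)}$ for a constant $b'>0$. Hence the last sum is at most $Cr^{2n/(2n+1)}$.
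\end{proof}

For $T\leq t$, the solution of \eqref{ode} is
\[
A_t=e^{V(T)-V(t)}\sum_{N\geq0}\int_{T<t_1<\dots<t_N<t}(P_{t_N}+D_{t_N})\cdots(P_{t_1}+D_{t_1})A_T\prod_iv(t_i)dt_i .
\]
The scalar weights here have total mass $1$. Expand the products into words in the letters $P$ and $D$, read in the order of time. All the terms are non-negative, and we estimate their contributions to $J(t)=\|D_tA_t\|_{\ell^1}$.

The words without a letter $P$ add up to at most $A_T$. In any other word, let $s$ be the time at which the last run of consecutive $P$'s begins. The part of the word before $s$ is empty or ends with $D$. These parts add up to
\[
e^{V(T)-V(s)}A_T+\int_T^sv(u)e^{V(u)-V(s)}D_uA_u\,du,
\]
whose norm is at most $e^{V(T)-V(s)}S(T)+J^*(s)$, where $J^*(s)=\sup_{u\leq s}J(u)$. The rest of the word, together with the final factor $D_t$, consists of $i\geq1$ letters $P$ followed by $j\geq1$ letters $D$. When the times after $s$ are fixed, so is $i+j$. By Lemma \ref{runs} and $\nu>2$, the sum of the norms over the possible values of $i$ is at most $Ce^{-\nu s}$. The weights of the times after $s$ again have total mass $1$. We integrate against $v(s)ds$, using $v(s)e^{-\nu s}\leq Ce^{-s}$, and obtain
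\begin{equation}\label{renewal}
J(t)\leq\sum_p\chi_t(\theta p)A_T(p)+Ce^{-\nu T}S(T)+C\int_T^te^{-s}J^*(s)\,ds.
\end{equation}
The same bound holds for $I(t)$, with the first sum restricted to $p\neq0$.

With $T=0$, Gronwall's lemma shows that $J$ is bounded. So $A_t(0)$ is bounded, and $S(T)\leq Ce^{(n-2)T}$ by \eqref{growth}. The bound for $I$ then gives $\limsup_{t\to\infty}I(t)\leq Ce^{-T}$ for every $T$. Thus $I(t)\to0$, and \eqref{cesaro} holds with $T_j=j$. This completes the proof of Proposition \ref{second}.

\section{Existence and Purity of the Liouville Measure}

The second moments give upper bounds for the size of $\rho_t$. The next lemma shows, for every $\theta$, that $\rho_t$ must concentrate.

\begin{lemma}\label{root}
The function $y(t)=\E\|g_t\|_1=\E\tau_0(\rho_t^{1/2})$ satisfies
\[
y(t)\leq(1+V(t)/4)^{-1/2}.
\]
If $\theta$ has rational entries and $e$ is the index of $\{p:\theta p\in\Z^n\}$ in $\Z^n$, then $y(t)\leq\exp(-V(t)/8e)$.
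\end{lemma}
\begin{proof}
Put $F=\tau_0(\rho_t^{1/2})$ and $N=g_tg_t^*$. We apply It\^o's formula to
\[
\rho^{1/2}=\frac1\pi\int_0^\infty\big(1-u(\rho+u)^{-1}\big)u^{-1/2}du.
\]
The stochastic integral is a martingale, because $g_t$ and $g_t^{-1}$ have all moments. Since $d\rho=g^*dh\,g$ and $gf(\rho)g^*=Nf(N)$, the drift of $F$ is
\[
-\frac v\pi\int_0^\infty u^{1/2}\,\tau_0\Big(\frac N{(N+u)^2}\,\Phi_t\Big(\frac N{N+u}\Big)\Big)du .
\]
There is a symmetric probability measure $\omega$ such that $\tau_0(f_1(N)\Phi_t(f_2(N)))=\iint f_1(x)f_2(x')\,d\omega$. It is an average of joint spectral measures of left and right multiplication by $N$. We have
\[
\frac1\pi\int_0^\infty\frac{u^{1/2}\,du}{(x+u)^2(x'+u)}=\frac1{2\sqrt x(\sqrt x+\sqrt{x'})^2}.
\]
After symmetrization in $x$ and $x'$, the drift becomes
\[
-\frac v4\iint\frac{\sqrt{xx'}}{\sqrt x+\sqrt{x'}}\,d\omega=-\frac v4\int_0^\infty\tau_0(W_u\Phi_t(W_u))\,du,\qquad W_u=N^{1/2}\exp(-uN^{1/2}).
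\]
As $\chi_t\geq0$, we have $\tau_0(W_u\Phi_t(W_u))=\sum_p\chi_t(\theta p)|\hat W_u(p)|^2\geq\tau_0(W_u)^2$. Let $\mu$ be the spectral distribution of $N$, which is also that of $\rho_t$. By the Cauchy-Schwarz inequality,
\[
\int_0^\infty\tau_0(W_u)^2du=\iint\frac{\sqrt{xx'}\,d\mu\,d\mu}{\sqrt x+\sqrt{x'}}
\geq\frac{F^4}{\iint\sqrt{xx'}(\sqrt x+\sqrt{x'})\,d\mu\,d\mu}=\frac{F^3}{2\varphi_t(1)}.
\]
Since $\E\varphi_t(1)=1$, H\"older's inequality gives $\E(F^3/\varphi_t(1))\geq y^3$. Hence $y'\leq-vy^3/8$, which is the first claim.

In the rational case let $\Gamma=\{p:\theta p\in\Z^n\}$. Then $\chi_t(\theta p)=1$ on $\Gamma$, and for $W\geq0$,
\[
\tau_0(W\Phi_t(W))\geq\sum_{p\in\Gamma}|\hat W(p)|^2=\frac1e\sum_{m\in\Z^n/\Gamma}\tau_0(WU_mWU_m^*)\geq\frac1e\tau_0(W^2).
\]
As $\int_0^\infty\tau_0(W_u^2)du=F/2$, we get $y'\leq-vy/(8e)$.
\end{proof}

We also record a bound on the frequencies of $g_t$. By \eqref{sde}, the function $a_t(p)=\E|\hat g_t(p)|^2$ solves $a_t'=\frac12v(P_t-1)a_t$. So it is a probability distribution, and with $|x|_{H^1}^2=\sum|p|^2|\hat x(p)|^2$ we have
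\begin{equation}\label{gradient}
\E|g_t|_{H^1}^2=\frac12\int_0^t\sum_mc_s(m)|m|^2\,ds\leq C\exp(nt).
\end{equation}

\begin{proposition}\label{rational}
Let $\theta$ be rational. Then $\varphi=0$ almost surely if $n\geq3$, and also if $n=2$, $\theta$ has denominator $q$, and $\gamma^2>8q^2$.
\end{proposition}
\begin{proof}
Since $|\hat g_t(p)|\leq\|g_t\|_1$, for $L\geq1$ we have
\[
\varphi_t(1)^{1/2}=\|g_t\|_2\leq CL^{n/2}\|g_t\|_1+L^{-1}|g_t|_{H^1}.
\]
Take $L=t\exp(nt/2)$. By Lemma \ref{root} and \eqref{gradient}, the expectation of the right side tends to $0$ in the stated cases; for $n=2$ the index in the lemma is $q^2$. Fatou's lemma finishes the proof.
\end{proof}

We now come to the main theorem. Together with Proposition \ref{rational}, it shows that the Liouville measure of $\mathbb{T}_\theta^2$ is non-zero for all $\gamma$ if and only if $\theta$ is irrational.

\begin{theorem}\label{main}
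Let $n\geq2$, let $\theta$ be admissible, and let $\gamma>0$ be arbitrary. Then $\varphi_t(a)\to\varphi(a)$ in mean square for every $a\in A_\theta$, and $\E\varphi=\tau_0$. Almost surely $\varphi(1)>0$, and $\varphi/\varphi(1)$ is a pure state of $A_\theta$.
\end{theorem}
\begin{proof}
By Proposition \ref{second} with $z=1$, the martingale $\varphi_t(1)$ is bounded in mean square. So is $\varphi_t(a)$, since $|\varphi_t(a)|\leq\|a\|\varphi_t(1)$. This gives the convergence and $\E\varphi=\tau_0$. By Lemma \ref{limit}, $\varphi(1)>0$ almost surely.

Fix $a=a^*\in A_\theta^\infty$ and put $\alpha_s=\varphi_s(a)/\varphi_s(1)$. Then $|\alpha_s|\leq\|a\|$ and $\alpha_s\to\alpha=\varphi(a)/\varphi(1)$. By dominated convergence,
\[
\eta_s=\E\big(\varphi(1)^2|\alpha-\alpha_s|^2\big)\to0 .
\]
Fix $s$, and apply Lemma \ref{moments} for $t\geq s$ to $z=a-\alpha_s$. For this $z$ we have $A_t(0)\leq\E|\varphi(z)|^2=\eta_s$. We also have $I\leq2I^a+2\|a\|^2I^1$, where $I^a$ and $I^1$ belong to the deterministic elements $a$ and $1$. From \eqref{growth} and \eqref{cesaro},
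\[
\limsup_{j\to\infty}\frac{\E\|Z_{T_j}\|_2^2}{V(T_j)}\leq\eta_s .
\]
H\"older's inequality gives $\tau_0(|Z_t|^{1/2})\leq\|z\|^{1/2}\|g_t\|_1$. So \eqref{holder} and Lemma \ref{root} yield
\[
\limsup_{j\to\infty}\E\|Z_{T_j}\|_1\leq C\eta_s^{1/3}.
\]
Now put $x_t=g_t^{-1}|Z_t|(g_t^*)^{-1}\in A_\theta$. Then $-x_t\leq z\leq x_t$, and $\E\varphi(x_t)\leq\E\|Z_t\|_1$ by Lemma \ref{limit}. Every functional $\psi$ with $0\leq\psi\leq\varphi$ therefore satisfies
\[
|\psi(a)-\alpha_s\psi(1)|\leq\psi(x_t)\leq\varphi(x_t).
\]
Choose a sequence of pairs $(s,t)$, with $s\to\infty$, along which the expectations of the right side are summable. It follows that, almost surely, $\psi(a)=\alpha\psi(1)$ for all such $\psi$ simultaneously. Letting $a$ run over a countable dense set of selfadjoint elements, we find that every positive functional dominated by $\varphi$ is a multiple of $\varphi$. This is purity.
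\end{proof}

\begin{remark}
Thus $A_\theta$ acts irreducibly on $\mathcal H_\varphi$, whereas each $\varphi_t$ generates a factor of type $\mathrm{II}_1$. If \eqref{sde} is started at $k^{-1}$, where $k$ is a smooth Weyl factor, the limit is $a\mapsto\varphi(k^{-1}ak^{-1})$. This is a vector functional of the same representation, so the random representation does not depend on the initial metric in the conformal class.
\end{remark}

\section{Weyl's Law and the Singularity of $\zeta(s)$}

In this section $n=2$, $\theta$ is irrational, and $\gamma>0$ is arbitrary. We write $T=T_\varphi$, $T_t=T_{\varphi_t}$ and $c=\pi/\tau_2$. The function $S$ refers to $z=1$, so $S(t)=\E\|\rho_t\|_2^2$. Let $\Pi_K$ be the projection onto the modes with $0<Q(m)\leq K$. There are $cK+O(1+\sqrt K)$ of them. Let $R_x$ denote right multiplication by $x$, so that $T_t=\triangle^{-1/2}R_{\rho_t}\triangle^{-1/2}$ on the non-zero modes.

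\begin{lemma}\label{hs}
We have $\E\|T\|_{\HS}^2<\infty$. If $\theta$ is Diophantine, then for $t\geq1$ and $K\geq2$,
\[
\E\|T-T_t\|_{\HS}^2\leq Ct^3e^{-2t},\qquad\E\|\Pi_K^\perp T\Pi_K^\perp\|_{\HS}^2\leq C\,\frac{\log K}K .
\]
\end{lemma}
\begin{proof}
Let $K\geq K_0=\frac12\min_{m\neq0}Q(m)$, and note that $\Pi_{K_0}=0$. For any functional $\psi$ we have $\|\Pi_K^\perp T_\psi\Pi_K^\perp\|_{\HS}^2=\sum_p\omega_K(p)|\psi(U_p)|^2$, where
\[
\omega_K(p)=\sum_{Q(m),\,Q(m+p)>K}\frac1{Q(m)Q(m+p)}\leq C\,\frac{\log(2+|p|^2/K)}{K+|p|^2}.
\]
Take $\psi=\varphi_{s+1}-\varphi_s$. By \eqref{zeromode} with $z=U_p$, and since $\|gU_pg^*\|_2\leq\|g^*g\|_2$, we have $\E|\psi(U_p)|^2\leq\kappa e^{-2s}S(s+1)$. We also have $\sum_p\E|\psi(U_p)|^2\leq S(s+1)$. Using the first bound for $|p|\leq e^s$ and the second for $|p|>e^s$, we get
\[
\E\|\Pi_K^\perp(T_{s+1}-T_s)\Pi_K^\perp\|_{\HS}^2\leq C\log^2(2+e^{2s}/K)\,e^{-2s}S(s+1).
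\]
These martingale increments are orthogonal. Summing them with $K=K_0$ and using Proposition \ref{second} gives the first two claims. For the third, sum from $t=\frac12\log K$ and use $\E\|\Pi_K^\perp T_t\Pi_K^\perp\|_{\HS}^2\leq CS(t)/K$.
\end{proof}

By Lemma \ref{laplacian}, for every irrational $\theta$ the Laplacian $\triangle_\varphi$ is almost surely defined and has discrete spectrum. Let $N(\lambda)$ be the number of its eigenvalues below $\lambda$, and let $\zeta(s)=\sum_{j\geq1}\lambda_j^{-s}$.

\begin{lemma}\label{frequency}
For $t\geq1$ we have $\sum_{|p|\geq t^2e^t}\E|\hat\rho_t(p)|^2\leq e^{Ct-t^2}$.
\end{lemma}
\begin{proof}
The term with index $p$ is $A_t(0)$ for $z=U_{-p}$. Replacing $D_s$ by $1$ in \eqref{ode}, we see that it is at most $e^{V(t)}\,\mathbb P(\xi_t=p)$. Here $\xi_t$ is the random walk that starts at $0$ and jumps by $m$ at rate $c_s(m)$. Since
\[
\E\exp(e^{-t}|\xi_t|)\leq\exp\int_0^t\sum_mc_s(m)\exp(e^{-s}|m|)\,ds\leq e^{Ct},
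\]
the claim follows from Markov's inequality.
\end{proof}

\begin{theorem}\label{weyl}
If $\theta$ is Diophantine, then $N(\lambda)/\lambda\to\pi\varphi(1)/\tau_2$ in probability as $\lambda\to\infty$.
\end{theorem}
\begin{proof}
Let $n(u,X)$ be the number of eigenvalues of $X$ greater than $u$. By Lemma \ref{laplacian}, $N(\lambda)$ and $n(1/\lambda,T)$ differ by at most $1$. Call a family of random selfadjoint operators $X_\lambda$ negligible if $n(\varepsilon/\lambda,|X_\lambda|)/\lambda\to0$ in probability for every $\varepsilon>0$. This holds if the rank is $o(\lambda)$, if $\lambda\E\|X_\lambda\|_{\HS}^2\to0$, or if $\E\Tr|X_\lambda|\to0$. By Ky Fan's inequality $n(u+u',X+X')\leq n(u,X)+n(u',X')$, a negligible perturbation preserves the property
\begin{equation}\label{goal}
n(u/\lambda,\,\cdot\,)/\lambda\to c\,\varphi(1)/u\quad\text{in probability, for all }u>0.
\end{equation}
We shall reduce \eqref{goal} for $T$ to the same statement for a block diagonal operator.

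Put $\Lambda=\log\lambda$, $t_\pm=\frac12\Lambda\pm16\log\Lambda$ and $\ell=\lceil\lambda^{1/2}\Lambda^{-8}\rceil$. Tile $\Z^2$ by squares of side $\ell$. Let $\Omega$ be the union of the squares $B$ contained in $\{\lambda/\Lambda\leq Q\leq\lambda\Lambda^2\}$, and let $\Pi$ and $\Pi_B$ be the corresponding projections. Then $|\Omega|\leq C\lambda\Lambda^2$ and $\sum_\Omega1/Q\leq C\log\Lambda$. On each $B$ the form $Q$ equals a constant $Q_B$ up to a factor $1+O(\Lambda^{-7})$.

Write $1-\Pi=\Pi'+\Pi''$, where $Q\leq2\lambda/\Lambda$ on the range of $\Pi'$ and $Q>\lambda\Lambda^2/2$ on the range of $\Pi''$. The operator $T^{1/2}\Pi'T^{1/2}$ has rank $o(\lambda)$. The operator $T^{1/2}\Pi''T^{1/2}$ has the same non-zero eigenvalues as $\Pi''T\Pi''$, so it is negligible by Lemma \ref{hs}. We may therefore replace $T$ by $T^{1/2}\Pi T^{1/2}$, hence by $\Pi T\Pi$. By Lemma \ref{hs} again, we may replace this by $\Pi T_{t_+}\Pi$.

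Next let $X=\rho_{t_+}-\rho_{t_-}$. Since $J$ is bounded, $\E\|X\|_2^2=S(t_+)-S(t_-)\leq C\log\Lambda$. By Lemma \ref{root}, $\E\tau_0(|X|^{1/2})\leq C\Lambda^{-1/2}$. Splitting $X$ into its positive and negative parts and using \eqref{holder}, we obtain
\[
\E\Tr|\Pi(T_{t_+}-T_{t_-})\Pi|\leq\E\|X\|_1\sum_\Omega\frac1Q\leq C\Lambda^{-1/3}(\log\Lambda)^{4/3}\to0 .
\]
So we may pass to $\Pi T_{t_-}\Pi$.

Put $\rho=\rho_{t_-}$ and $\eta=\sum_p|\hat\rho(p)|^2\min(1,2|p|/\ell)$. For each square,
\begin{equation}\label{boundary}
\|(1-\Pi_B)R_\rho\Pi_B\|_{\HS}^2\leq\ell^2\eta .
\end{equation}
Lemma \ref{frequency} and $S(t_-)\leq C\Lambda$ give $\E\eta\leq C\Lambda^{-5}$. Let $Y=\bigoplus_BQ_B^{-1}\Pi_BR_\rho\Pi_B$. Estimating the off-diagonal and the diagonal blocks separately, we find
\[
\lambda\E\|\Pi T_{t_-}\Pi-Y\|_{\HS}^2\leq C\Lambda^4\big(\E\eta+\Lambda^{-14}S(t_-)\big)\to0 .
\]
It remains to prove \eqref{goal} for $Y$.

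For a bounded selfadjoint $R$ and a finite rank projection $E$, Taylor's formula in an eigenbasis of $ERE$ gives the inequality (cf. \cite{LS})
\[
|\Tr Ef(ERE)E-\Tr Ef(R)E|\leq\tfrac12\|f''\|_\infty\|(1-E)RE\|_{\HS}^2 .
\]
Take a smooth $f$ with values in $[0,1]$, equal to $0$ on $[0,u]$ and to $1$ on $[u',\infty)$, where $0<u<u'$. Apply the inequality with $R=\lambda R_\rho/Q_B$ and $E=\Pi_B$. By \eqref{boundary},
\[
\Big|\frac1\lambda\Tr f(\lambda Y)-\tau_0(G(\rho))\Big|\leq C_f\Lambda^4\eta,\qquad G(x)=\frac{\ell^2}\lambda\sum_Bf(\lambda x/Q_B).
\]
Counting lattice points gives, uniformly in $x\geq0$,
\[
(c-o(1))\min(x/u',\Lambda^2/2)-o(1)\leq G(x)\leq(c+o(1))\,x/u+o(1).
\]
The truncation at $\Lambda^2/2$ changes the trace by at most $C_f\|\rho\|_2^2/\Lambda^2$, whose mean tends to $0$. Also $\tau_0(\rho)\to\varphi(1)$. Since $n(u'/\lambda,Y)\leq\Tr f(\lambda Y)\leq n(u/\lambda,Y)$ and $u'/u$ can be arbitrarily close to $1$, \eqref{goal} follows.
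\end{proof}

The leading term is thus the same as for a smooth Weyl factor \cite{FK3}. The concentration of $\rho_t$ shows up in the next term.

\begin{lemma}\label{loglog}
If $\theta$ is Diophantine, then for $\lambda\geq3$,
\[
\E\big|\Tr(T-1/\lambda)_+-c\,\varphi(1)(\log\lambda+\log\log\lambda)\big|\leq C .
\]
\end{lemma}
\begin{proof}
Put $K=\lambda\log\lambda$ and $\Pi=\Pi_K$. The diagonal entries of $T$ are $\varphi(1)/Q(m)$, so $\Tr\Pi T\Pi=\varphi(1)(c\log K+O(1))$. We claim that
\begin{equation}\label{sandwich}
-\lambda^{-1/2}\Tr(\Pi T\Pi)^{1/2}\leq\Tr(T-1/\lambda)_+-\Tr\Pi T\Pi\leq\lambda\|\Pi^\perp T\Pi^\perp\|_{\HS}^2 .
\end{equation}
The left inequality follows by compressing to $\Pi$ and using $(x-u)_+\geq x-\sqrt{xu}$. For the right one, write $T=T^{1/2}\Pi T^{1/2}+T^{1/2}\Pi^\perp T^{1/2}$. Then use $\Tr(X+X'-u)_+\leq\Tr X+\Tr(X'-u)_+$ for $X,X'\geq0$, and $(x-u)_+\leq x^2/u$.

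The right side of \eqref{sandwich} has bounded mean by Lemma \ref{hs}. For the left side, let $t=\frac14\log K$. The trace of the square root is concave and $\E(\Pi T\Pi|\mathcal F_t)=\Pi T_t\Pi$. Hence
\[
\E\Tr(\Pi T\Pi)^{1/2}\leq\E\Tr(\Pi T_t\Pi)^{1/2}=\E\Tr|R_x\triangle^{-1/2}\Pi|,\qquad x=g_t^*.
\]
Let $E_L$ be the projection onto the modes $|m|\leq L$, where $L\geq1$. Write $x=x_1x_2$ with $\|x_1\|_2^2=\|x_2\|_2^2=\|x\|_1$. Then $E_{2L}R_xE_L=(E_{2L}R_{x_2})(R_{x_1}E_L)$ is a product of two Hilbert-Schmidt operators, and its trace norm is at most $CL^2\|x\|_1$. The operator $(1-E_{2L})R_xE_L$ has rank at most $CL^2$ and Hilbert-Schmidt norm at most $C|x|_{H^1}$. Thus $\Tr|R_xE_L|\leq C(L^2\|x\|_1+L|x|_{H^1})$. We sum over dyadic shells, on which $\triangle^{-1/2}\leq C/L$, and use Lemma \ref{root} and \eqref{gradient}. This gives
\[
\E\Tr|R_x\triangle^{-1/2}\Pi|\leq C\big(K^{1/2}t^{-1/2}+K^{1/4}\log K\big)\leq C\lambda^{1/2}.
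\]
So the left side of \eqref{sandwich} has bounded mean as well.
\end{proof}

\begin{theorem}\label{zeta}
Let $\theta$ be Diophantine and let $\gamma>0$. Then
\[
\sup_{1<s\leq3/2}\E\Big|\zeta(s)-\frac{\pi\varphi(1)}{\tau_2}\Big(\frac1{s-1}+\log\frac1{s-1}\Big)\Big|<\infty .
\]
Almost surely, $\zeta$ has no meromorphic continuation to a neighborhood of $s=1$.
\end{theorem}
\begin{proof}
By Lemma \ref{laplacian}, $0\leq\Tr T^s-\zeta(s)\leq\|T\|^s$, and this has bounded mean by Lemma \ref{hs}. For $s>1$ we have
\[
\Tr T^s=s(s-1)\int_0^\infty\Tr(T-1/\lambda)_+\,\lambda^{-s}d\lambda .
\]
The range $\lambda\leq3$ contributes at most $C\|T\|_{\HS}^2$. On the remaining range we use Lemma \ref{loglog}, together with
\[
s(s-1)\int_3^\infty(\log\lambda+\log\log\lambda)\lambda^{-s}d\lambda=\frac1{s-1}+\log\frac1{s-1}+O(1).
\]
This proves the estimate. By Fatou's lemma, the error term is almost surely bounded along some sequence $s_i\downarrow1$. A meromorphic continuation would then have a simple pole at $1$ with residue $c\,\varphi(1)$, and $\zeta(s)-c\,\varphi(1)/(s-1)$ would be bounded near $1$. This is impossible, because $\varphi(1)>0$.
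\end{proof}

\end{document}
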